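\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Cartan geometries on simply connected complex manifolds\\ and the algebraic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dumitrescu and McKay conjectured that a compact simply connected complex manifold with a holomorphic Cartan geometry is biholomorphic to the model. We show that this is true in algebraic dimension zero and one, for every model, and false in each algebraic dimension at least two. The basic counterexample is a torus bundle over the Fermat surface of degree twelve. It carries a holomorphic Cartan geometry of algebraic type, and it carries no flat holomorphic Cartan geometry of any model.
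\end{abstract}

\noindent\textbf{Keywords.} Cartan geometry, algebraic dimension, Killing vector field, semistability, torus bundle, Fermat surface.

\noindent\textbf{MSC.} 53C56, 32L05, 32J18.

\tableofcontents

\section{Introduction}

Fix a connected complex Lie group $G$ and a closed complex subgroup $H$. A holomorphic Cartan geometry with model $(G,H)$ identifies a complex manifold infinitesimally with $G/H$; the definition is recalled in Section \ref{sec:cartan}. Holomorphic affine connections, projective connections and conformal structures are the classical instances \cite{Sh}. Few compact manifolds carry such geometries, and Dumitrescu and McKay proposed the following conjecture in \cite{DM} (see also \cite{BDM}):

\medskip
{\it A compact simply connected complex manifold carrying a holomorphic Cartan geometry with model $(G,H)$ is biholomorphic to $G/H$.}
\medskip

The known results in its favor are organized by the algebraic dimension $a(X)$, the transcendence degree of the field of meromorphic functions on $X$. For $a(X)=0$, affine connections and conformal structures were treated in \cite{DM}, and all Cartan geometries of algebraic type were treated by Biswas, Dumitrescu and McKay \cite[Theorem 4.1]{BDM}. For $a(X)=1$, Biswas and Dumitrescu proved that the fundamental group is infinite if $X$ has a holomorphic rigid geometric structure and trivial canonical bundle \cite{BD1}. The same paper gives this conclusion for holomorphic Riemannian metrics in any algebraic dimension. In Fujiki's class $\mathcal C$, a simply connected manifold with a Cartan geometry of algebraic type is projective \cite{BD2}. Parabolic geometries on projective manifolds of general type were classified by McKay \cite{Mc}.

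Here we determine exactly in which algebraic dimensions the conjecture holds. The first result removes the hypothesis on the model from the theorem of \cite{BDM} and extends it to algebraic dimension one:

\medskip
{\it A compact complex manifold of algebraic dimension at most one that carries a holomorphic Cartan geometry, with any model, has infinite fundamental group, unless it is a point or $\CP^1$} (Theorem \ref{thm:main}).
\medskip

The second result disproves the conjecture, and shows that the bound on the algebraic dimension is optimal:

\medskip
{\it For every $a\geq 2$ there is a compact simply connected complex manifold of algebraic dimension $a$ that carries a holomorphic Cartan geometry of algebraic type and is not homogeneous} (Theorem \ref{thm:counter}).
\medskip

It was pointed out in \cite{BDM} that every compact manifold then known to have a holomorphic Cartan geometry also has a flat one, possibly with another model. The manifolds of Theorem \ref{thm:counter} have none.

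The proof of the first result follows \cite{BDM} in combining Killing fields with semistability for a Gauduchon metric. The new difficulty in algebraic dimension one is that all the components of a fiber of the algebraic reduction may be multiple, with coprime multiplicities. The fundamental group does not detect such a fiber. We show that the second fundamental form of a destabilizing subsheaf does not detect it either (Lemma \ref{lem:slope}).

The second result rests on two facts. The universal family of certain branched covers of $\CP^2$, written in homogeneous coordinates, is a homogeneous space of a non-reductive group. One of these covers, the Fermat surface of degree twelve, has many holomorphic two-forms with periods in a lattice.

\section{Cartan geometries}\label{sec:cartan}

All manifolds are connected. The Lie algebras of $G$ and $H$ are denoted by $\mathfrak g$ and $\mathfrak h$.

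\begin{definition}\label{def:cartan}
A {\it holomorphic Cartan geometry} with model $(G,H)$ on a complex manifold $X$ consists of a holomorphic principal $H$-bundle $P\to X$ and a holomorphic one-form $\omega$ on $P$ with values in $\mathfrak g$, such that
\begin{enumerate}
\item $\omega$ maps each tangent space of $P$ isomorphically onto $\mathfrak g$;
\item on each fiber of $P$, the form $\omega$ is the Maurer--Cartan form of $H$;
\item $R_h^*\omega=\Ad(h^{-1})\omega$ for all $h\in H$.
\end{enumerate}
The model is {\it effective} if $G$ acts faithfully on $G/H$. A geometry with effective model is of {\it algebraic type} if $\Ad(H)$ is an algebraic subgroup of $\GL(\mathfrak g)$.
\end{definition}

We use two standard facts (see \cite{Sh} and \cite[Section 2]{BDM}). First, $\omega$ extends to a holomorphic connection on the principal $G$-bundle $P\times^HG$, and it identifies $TX$ with $P\times^H(\mathfrak g/\mathfrak h)$. So the vector bundle $E=P\times^H\mathfrak g$ comes with
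\begin{equation}\label{eq:data}
\text{a holomorphic connection }\nabla\quad\text{and a holomorphic surjection }\ \rho:E\longrightarrow TX .
\end{equation}

Second, the geometry is called {\it flat} if the connection on $P\times^HG$ is flat. A flat geometry on a simply connected manifold $X$ has a developing map $X\to G/H$, which is a local biholomorphism. In that case $TX$ is generated by global sections, namely the pullbacks of the fundamental vector fields of $G$.

Sections \ref{sec:killing} and \ref{sec:stability} use only the data \eqref{eq:data}. This is why no hypothesis on the model is needed there.

\section{Killing fields on simply connected manifolds}\label{sec:killing}

A {\it derivation} of a holomorphic vector bundle $E$ on $X$ is a $\C$-linear endomorphism $D$ of its sheaf of sections satisfying $D(\varphi s)=v_D(\varphi)s+\varphi Ds$ for some holomorphic vector field $v_D$ on $X$.

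The next lemma is a version, for the data \eqref{eq:data}, of Dumitrescu's theorem that Killing fields are transitive along the algebraic reduction \cite{Du}. It uses the extension principle of Nomizu, Amores and Gromov \cite{No,Am,Gr}, and the idea from \cite{DM} of making the Killing fields preserve all meromorphic objects at once. We give a full proof, since \cite{Du} assumes algebraic type.

\begin{lemma}\label{lem:killing}
Let $X$ be a compact simply connected complex manifold with data $(E,\nabla,\rho)$ as in \eqref{eq:data}. There is a vector space $\mathfrak a$ of derivations of $E$ with the following properties.
\begin{enumerate}
\item At a general point of $X$, the vectors $v_D$, $D\in\mathfrak a$, span a subspace of codimension $a(X)$.
\item Each $v_D$ annihilates all meromorphic functions on $X$, and $\mathcal L_{v_D}\eta=0$ for every holomorphic one-form $\eta$ on $X$.
\item $[D,\nabla_u]=\nabla_{[v_D,u]}$ for all $D\in\mathfrak a$ and all local holomorphic vector fields $u$.
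\item Each $D\in\mathfrak a$ commutes with all global holomorphic endomorphisms of $E$ and preserves all saturated coherent subsheaves of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the rank of $E$, and let $\pi:Q\to X$ be the bundle of frames $e:\C^r\to E_x$. It is a Zariski open subset of the compact manifold $\overline Q$ of lines in $\Hom(\C^r,E)\oplus\mathcal O_X$. Let $\mathcal K$ be the field of meromorphic functions on $\overline Q$.

Define vector fields $\zeta_1,\dots,\zeta_r$ on $Q$ by letting $\zeta_i(e)$ be the $\nabla$-horizontal lift of $\rho(e_i)$, where $e_i$ is the $i$-th vector of the frame $e$. These fields and the fundamental fields of $\GL(r,\C)$ will be called {\it structural}. The structural fields span $TQ$ at every point, because $\rho$ is surjective. They are polynomial in the fiber coordinates, hence meromorphic on $\overline Q$.

\smallskip
{\it Step 1: the foliation defined by $\mathcal K$.} The field $\mathcal K$ is finitely generated \cite{Ue}, so it is generated by quotients of sections of one line bundle on $\overline Q$. Like every line bundle on a projective bundle, this one is the tensor product of some $\mathcal O(m)$ and a pullback from $X$, so $\GL(r,\C)$ acts on it. Its space of sections is a finite dimensional holomorphic, and therefore algebraic, representation of $\GL(r,\C)$. We obtain an equivariant dominant meromorphic map $\Psi:\overline Q\dashrightarrow B$ to a projective variety with an algebraic action, such that $\Psi^*\C(B)=\mathcal K$.

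Put $\mathcal G=\ker d\Psi$ on the dense open set where $\Psi$ is a submersion to the smooth locus of $B$. A local vector field lies in $\mathcal G$ if and only if it annihilates $\mathcal K$. The invariant elements of $\mathcal K$ are the meromorphic functions on $X$. By Rosenlicht's theorem \cite{Ro}, the transcendence degree of the field of invariants is the codimension of a general orbit in $B$. Consequently
\begin{equation}\label{eq:codim}
d\pi(\mathcal G_e)\ \text{ has codimension } a(X) \text{ in } T_{\pi(e)}X\ \text{ for general } e\in Q .
\end{equation}

{\it Step 2: local symmetries.} Choose structural fields $\nu_1,\dots,\nu_m$ forming a frame near a general point $e$. Every meromorphic vector field on $\overline Q$ is a linear combination of the $\nu_i$ over $\mathcal K$. In particular $[\nu_i,\nu_j]=\sum_k c_{ij}^k\nu_k$ with $c_{ij}^k\in\mathcal K$. The formula
\begin{equation}\label{eq:aux}
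\nabla'_{\nu_i}w=[\nu_i,w]
\end{equation}
defines a holomorphic connection on $TQ$ near $e$. It preserves $\mathcal G$, because $\nu_i(\mathcal K)\subset\mathcal K$. By the Jacobi identity, its curvature on $(\nu_i,\nu_j)$ sends $w$ to $-\sum_k w(c_{ij}^k)\nu_k$, which is zero for $w\in\mathcal G$. So $\mathcal G$ is spanned near $e$ by parallel fields. These annihilate $\mathcal K$ and commute with the $\nu_i$, and hence they commute with all structural fields.

\smallskip
{\it Step 3: extension.} Let $\mathcal S$ be the sheaf on $X$ whose sections over $O$ are the holomorphic vector fields on $\pi^{-1}(O)$ commuting with all structural fields. Such fields are $\GL(r,\C)$-invariant. A germ at a point $e\in Q$ that commutes with the structural fields extends by invariance to a germ of $\mathcal S$ at $\pi(e)$.

The sheaf $\mathcal S$ is locally constant. Indeed, each point of $X$ lies in a coordinate ball $O$ with $\pi^{-1}(O)=O\times\GL(r,\C)$, such that some structural fields form a frame on $O\times O'$, where $O'$ is a ball around the identity. A germ of $\mathcal S$ at $x\in O$ is parallel near $(x,1)$ for the connection \eqref{eq:aux} defined by this frame. Parallel transport along segments from $(x,1)$ extends it holomorphically to $O\times O'$. The extension commutes with all structural fields by the identity theorem, and it extends to $\pi^{-1}(O)$ by invariance.

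Since $X$ is simply connected, $\mathcal S$ is constant. The fields of Step 2 therefore extend to $Q$, and the extensions still annihilate $\mathcal K$.

\smallskip
{\it Step 4: conclusion.} A local section $s$ of $E$ corresponds to the equivariant function $\widetilde s(e)=e^{-1}s$ on $Q$. Each $w\in H^0(X,\mathcal S)$ defines a derivation $D$ by $\widetilde{Ds}=w\widetilde s$, with $v_D=d\pi(w)$. Let $\mathfrak a$ consist of the derivations for which $w$ annihilates $\mathcal K$.

Statement (1) and the first half of (2) follow from \eqref{eq:codim} and the steps above. For a holomorphic one-form $\eta$, the functions $(\pi^*\eta)(\zeta_i)$ lie in $\mathcal K$, and $[w,\zeta_i]=0$. Hence $(\pi^*\mathcal L_{v_D}\eta)(\zeta_i)=0$ for all $i$, which completes (2). The field $w$ preserves the horizontal distribution, since the $\zeta_i$ span it; this is (3). Finally, for an endomorphism $A$, the entries of the matrix $e^{-1}Ae$ lie in $\mathcal K$. For a coherent subsheaf $W$, so do the ratios of the Pl\"ucker coordinates of $e^{-1}W\subset\C^r$. Thus $D$ commutes with $A$ and preserves $W$ on a dense open set. If $W$ is saturated, $D$ preserves it everywhere. This proves (4).
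\end{proof}

\begin{corollary}\label{cor:forms}
In the situation of Lemma \ref{lem:killing}, suppose that $a(X)\leq1$. Then every holomorphic one-form and every holomorphic two-form on $X$ is zero.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:killing}(1), a two-form vanishes if its contractions with all the $v_D$ vanish. If $\eta$ is a holomorphic one-form, then $\eta(v_D)$ is constant, so $\iota_{v_D}d\eta=\mathcal L_{v_D}\eta=0$. Thus $\eta$ is closed, hence exact, hence zero. The contractions of a holomorphic two-form with the $v_D$ are holomorphic one-forms, so they vanish as well.
\end{proof}

\section{Algebraic dimension at most one and stability}\label{sec:stability}

Let $X$ be a compact complex manifold of positive dimension. We fix a Gauduchon metric on $X$, and use it to define the degree and the slope $\mu$ of torsionfree coherent sheaves \cite{LT}. A nonzero effective divisor has positive degree. Every torsionfree sheaf $W$ has a Harder--Narasimhan filtration \cite{Br}; we write $\mu_{\max}(W)$ and $\mu_{\min}(W)$ for the largest and smallest slopes of its graded pieces. These numbers do not change on passing to the double dual. If there is a nonzero homomorphism $W_1\to W_2$, then $\mu_{\min}(W_1)\leq\mu_{\max}(W_2)$.

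\begin{theorem}\label{thm:main}
Let $X$ be a compact complex manifold with $a(X)\leq1$ that carries a holomorphic Cartan geometry. If the fundamental group of $X$ is finite, then $X$ is a point or $\CP^1$.
\end{theorem}

The following lemma handles the multiple fibers. The distinction between the least multiplicity in a fiber and the greatest common divisor of its multiplicities, which underlies it, comes from Campana's theory of orbifold bases \cite{Ca}.

\begin{lemma}\label{lem:slope}
Let $X$ be a compact simply connected complex manifold whose field of meromorphic functions is $\C(f)$, with $f$ nonconstant. Let $F$ be a holomorphic vector bundle with a holomorphic connection $\nabla$. Let $W\subset F$ be a saturated coherent subsheaf, and $b$ a nonzero meromorphic section of $\Hom(W,F/W)$. Assume that
\begin{enumerate}
\item for every local vector field $u$ with $df(u)=0$, the operator $\nabla_u$ preserves $W$ and $\nabla_ub=0$;
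\item $b\otimes df$ has no pole along any prime divisor.
\end{enumerate}
Then $\mu_{\min}(W)<\mu_{\max}(F/W)$.
\end{lemma}

\begin{proof}
For $t\in\CP^1$, let $X_t$ be the divisor of zeros of $f-t$, or of $1/f$ if $t=\infty$. These divisors are nonzero and linearly equivalent, so they have the same degree $\delta>0$. Let $g_t$ be the greatest common divisor of the multiplicities of the components of $X_t$. It equals $1$ for all but finitely many $t$.

\smallskip
{\it Step 1.} We claim that
\begin{equation}\label{eq:orb}
\sum_{t\in\CP^1}\Big(1-\frac1{g_t}\Big)<2 .
\end{equation}
Otherwise there is a branched Galois covering $S\to\CP^1$, with $S$ the complex line or the disc, whose ramification index over each $t$ is $g_t$ \cite[Section IV.9]{FK}. Let $X^*$ be the complement of the indeterminacy set of $f$. That set has codimension at least two, so $X^*$ is simply connected. Near a point of $X^*\cap X_t$, a local equation of $X_t$ is a $g_t$-th power. Hence $f$ lifts locally to $S$, and the germs of lifts form a covering space of $X^*$. A global lift is a nonconstant holomorphic function on $X^*$, and it extends to $X$ by Hartogs' theorem. This is impossible.

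\smallskip
{\it Step 2.} We claim that for each $t$ there is a rational number $c_t$ such that $b$ has order $c_tm$ along every component of $X_t$ of multiplicity $m$.

Choose a modification $X'\to X$, with $X'$ smooth, on which $f$ becomes a holomorphic map $f'$, the subsheaf $W$ becomes a subbundle $W'$ of the pullback $F'$ of $F$, and the union of $f'^{-1}(t)$ and the polar divisor of $b$ has simple normal crossings. Here $b$ is regarded as a meromorphic section of $\Hom(W',F'/W')$. The fibers of $f'$ are connected, by Stein factorization and because $f$ generates the field of meromorphic functions. So it suffices to compare two components of $f'^{-1}(t)$ that meet.

At a general point of their intersection, choose coordinates $(x,y,z)$, with $z\in\C^{\dim X-2}$, in which the fibers of $f'$ are the level sets of $x^{m}y^{m'}$. Write $b=x^py^{p'}b_1$, where $b_1$ is holomorphic and does not vanish identically on either $\{x=0\}$ or $\{y=0\}$. The vector field $u=m'x\partial_x-my\partial_y$ is tangent to the fibers and vanishes on $\{x=y=0\}$. The pullback of $\nabla$ is a holomorphic connection on $F'$. Therefore, in a frame of $F'$ adapted to $W'$, we have $\nabla_u=u+M_0$ with a holomorphic matrix $M_0$ vanishing on $\{x=y=0\}$. As $\nabla_u$ preserves $W'$, the induced operator on $\Hom(W',F'/W')$ has the same form $u+M$. The equation $\nabla_ub=0$ reads
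\[
(m'p-mp')\,b_1+u(b_1)+Mb_1=0 .
\]
Restrict it to $\{y=0\}$, and let $x^j$ be the lowest power of $x$ occurring in the restriction of $b_1$. The coefficient of $x^j$ gives $m'p-mp'+m'j=0$, so $m'p\leq mp'$. Restricting to $\{x=0\}$ gives the opposite inequality in the same way. Thus $p/m=p'/m'$, and the claim follows.

\smallskip
{\it Step 3.} Orders are integers, so $c_t\in g_t^{-1}\Z$. Only finitely many $c_t$ are nonzero. Along a component of $X_t$ of multiplicity $m$, the form $df$ has order $m-1$ if $t\neq\infty$, and order $-m-1$ if $t=\infty$. Assumption (2) therefore gives $c_t>-1$ for $t\neq\infty$, and $c_\infty>1$. Since $c_t\in g_t^{-1}\Z$, these inequalities improve to
\[
c_t\geq-1+\frac1{g_t}\quad(t\neq\infty),\qquad c_\infty\geq1+\frac1{g_\infty}.
\]
By \eqref{eq:orb} we get $\sum_tc_t>0$. So the integral divisor $\Sigma=\sum_tc_tX_t$ has degree $\delta\sum_t c_t>0$.

Along a prime divisor contained in no $X_t$, the form $df$ has order zero, so $b$ has no pole there. By Hartogs' theorem, $b$ defines a nonzero homomorphism $W\otimes\mathcal O_X(\Sigma)\to(F/W)^{**}$. Hence $\mu_{\min}(W)+\deg\Sigma\leq\mu_{\max}(F/W)$.
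\end{proof}

\begin{proposition}\label{prop:flat}
Let $X$ be a compact simply connected complex manifold with $a(X)\leq1$, and let $(E,\nabla,\rho)$ be as in \eqref{eq:data}. Then $\nabla$ is flat.
\end{proposition}

\begin{proof}
We may assume $\dim X>0$. Let $\mathfrak a$ be given by Lemma \ref{lem:killing}. If $a(X)=1$, the base of the algebraic reduction is a curve of genus zero, by Corollary \ref{cor:forms}. The field of meromorphic functions is then $\C(f)$ for some $f$, and the $v_D$ span $\ker df$ at a general point.

Write $E$ as a direct sum of indecomposable bundles, and let $F$ be one of the summands. Composing $\nabla$ with the projection to $F$ gives a holomorphic connection $\nabla^F$. The projection commutes with $\mathfrak a$, so statements (3) and (4) of Lemma \ref{lem:killing} hold for $(F,\nabla^F)$. The finite dimensional algebra $H^0(X,\End F)$ has no nontrivial idempotent. It is therefore of the form $\C\oplus\mathfrak n$, with $\mathfrak n$ a nilpotent ideal. For $D\in\mathfrak a$, put
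\[
A_D=D-\nabla^F_{v_D}\ \in\ \C\oplus\mathfrak n .
\]
If $R^F$ is the curvature of $\nabla^F$, then Lemma \ref{lem:killing}(3) says that
\begin{equation}\label{eq:curv}
R^F(v_D,u)=\nabla^F_uA_D .
\end{equation}

{\it Step 1. Let $W\subset F$ be a nonzero proper saturated subsheaf with $\mathfrak nW\subset W$ and $\mu_{\min}(W)\geq\mu_{\max}(F/W)$. Then $\nabla^F$ preserves $W$.}

Let $\beta:W\to(F/W)\otimes\Omega^1_X$ be the second fundamental form, and suppose that $\beta\neq0$. Both $D$ and $A_D$ preserve $W$, so $\beta$ vanishes on every $v_D$. Hence $a(X)=1$, and $\beta=b_0\otimes df$ for a nonzero meromorphic section $b_0$ of $\Hom(W,F/W)$. Since $D$ preserves $W$, $\nabla^F$ and $f$, it commutes with $b_0$.

The ideal $\mathfrak n$ acts on $W$ and on $F/W$. Multiply $b_0$ on the left and on the right by as many elements of $\mathfrak n$ as possible without obtaining zero. As $\mathfrak n$ is nilpotent, this yields $b\neq0$ with $\mathfrak nb=b\mathfrak n=0$. Then $b$ commutes with each $A_D$. It also commutes with each $D$, because $b_0$ and the elements of $\mathfrak n$ do. Thus $\nabla^F_{v_D}b=0$ for all $D$. Moreover $b\otimes df$ is obtained from $\beta$ by composing with holomorphic endomorphisms, so it has no poles. Lemma \ref{lem:slope} now contradicts the assumption on slopes.

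\smallskip
{\it Step 2. The bundle $F$ is semistable of degree zero.}

Let $W\subset F$ be a saturated subsheaf preserved by $\nabla^F$, for instance $F$ itself. The line bundle $\det W$ has a holomorphic connection outside a set of codimension two, hence on all of $X$. This connection is flat by Corollary \ref{cor:forms}. So $\det W$ is trivial and $\deg W=0$.

If $F$ were not semistable, its maximal destabilizing subsheaf $W$ would satisfy $\mu_{\min}(W)>\mu_{\max}(F/W)$. This forces $\Hom(W,F/W)=0$, so $\mathfrak nW\subset W$. By Step 1, $\nabla^F$ would preserve $W$, and then $\deg W=0$, a contradiction.

\smallskip
{\it Step 3. Filtration by trivial bundles.}

Let $W_i\subset F$ be the subsheaf of sections annihilated by $\mathfrak n^i$. Thus $W_0=0$, $\mathfrak nW_i\subset W_{i-1}$, and $W_i=F$ for large $i$. The sheaf $F/W_i$ is a quotient of $F$ and a subsheaf of a direct sum of copies of $F$. By Step 2 it is zero or semistable of degree zero, and the same then holds for $W_i$. By Step 1, $\nabla^F$ preserves every $W_i$.

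Let $X^\circ\subset X$ be the open set where the $W_i$, for all the summands $F$, are subbundles. Its complement is analytic of codimension at least two, so $X^\circ$ is simply connected. On $W_i/W_{i-1}$, each $A_D$ acts as a constant scalar. By \eqref{eq:curv}, the curvature of the induced connection on $W_i/W_{i-1}$ is killed by contraction with every $v_D$. It vanishes by Lemma \ref{lem:killing}(1), so $W_i/W_{i-1}$ is trivial on $X^\circ$.

Consequently $E$, and with it $\End E$, is an iterated extension of trivial bundles on $X^\circ$. By Corollary \ref{cor:forms} and Hartogs' theorem, $X^\circ$ has no nonzero holomorphic two-form. Hence $H^0(X^\circ,\Omega^2_X\otimes\End E)=0$, and the curvature of $\nabla$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Finite coverings preserve the algebraic dimension, and $\CP^1$ is not an unramified cover of any other complex manifold. So we may assume that $X$ is simply connected. By Proposition \ref{prop:flat}, the bundle $E=P\times^H\mathfrak g$ is trivial. Its quotient $TX$ is generated by global sections, so $X$ is homogeneous.

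By a theorem of Wang \cite{Wa}, a compact simply connected homogeneous complex manifold is a holomorphic fiber bundle over a rational homogeneous variety $Y$, whose fiber is a complex torus $T$. Here $\dim Y\leq a(X)\leq1$, so $Y$ is a point or $\CP^1$. The cyclic group $\pi_2(Y)$ surjects onto $\pi_1(T)=\Z^{2\dim T}$. Therefore $T$ is a point and $X=Y$.
\end{proof}

On a point or on $\CP^1$ every Cartan geometry is flat, and its developing map is a covering of $G/H$, hence a biholomorphism. So the conjecture holds for $a(X)\leq1$.

\section{Torus bundles over a Fermat surface}\label{sec:counter}

This section proves the following theorem.

\begin{theorem}\label{thm:counter}
For every integer $a\geq2$ there is a compact simply connected complex manifold $X$, of dimension $a+13$ and algebraic dimension $a$, such that
\begin{enumerate}
\item $X$ carries a holomorphic Cartan geometry of algebraic type, whose model $(G,H)$ is effective and consists of linear algebraic groups;
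\item $X$ is not homogeneous, and it carries no flat holomorphic Cartan geometry with any model.
\end{enumerate}
\end{theorem}

Let
\[
\widehat Z=\{x\in\C^4\setminus\{0\}\ :\ x_1^{12}+x_2^{12}+x_3^{12}+x_4^{12}=0\},\qquad Z=\widehat Z/\C^*\subset\CP^3 .
\]
The Fermat surface $Z$ is simply connected, and its canonical bundle is $\mathcal O_Z(8)$. We first embed $\widehat Z$ in a homogeneous space $N$, in such a way that $TN|_{\widehat Z}$ is the direct sum of $T\widehat Z$ and a trivial bundle of rank twelve. We then build a simply connected torus bundle over $Z$ whose tangent bundle has the same shape.

\subsection*{The model}

Let $N$ be the set of triples $(\xi,x,y)$, with $\xi\in\C^3\setminus\{0\}$, $x\in\C^4$ and $y=(y_1,\dots,y_4)\in((\C^3)^*)^4$, such that
\begin{equation}\label{eq:N}
y_j(\xi)=x_j^{12},\qquad j=1,\dots,4 .
\end{equation}
It is a bundle of affine spaces of dimension $8$ over $(\C^3\setminus\{0\})\times\C^4$, so it is a smooth variety of dimension $15$. The group $K=\GL(3,\C)\times(\C^*)^4$ acts on $N$ by
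\[
(g,t)\cdot(\xi,x_j,y_j)=(g\xi,\ t_jx_j,\ t_j^{12}\,y_j\circ g^{-1}).
\]

\begin{lemma}\label{lem:model}
The action of $K$ on $N$ extends to a faithful and transitive algebraic action of a connected linear algebraic group $G\supset K$.
\end{lemma}

\begin{proof}
Consider pairs $(\lambda,\psi)$, where $\lambda\in(\C^3)^*$ and $\psi:\C^3\times\C\to(\C^3)^*$ is a homogeneous polynomial map of degree $11$ such that
\begin{equation}\label{eq:U}
\psi(\xi,s)(\xi)=(s+\lambda(\xi))^{12}-s^{12}.
\end{equation}
For a given $\lambda$, the solutions $\psi$ of \eqref{eq:U} form a translate of a fixed vector space. One solution, which depends polynomially on $\lambda$, is
\[
\psi(\xi,s)=\frac{(s+\lambda(\xi))^{12}-s^{12}}{\lambda(\xi)}\ \lambda .
\]
So the set $U$ of quadruples $(\lambda_j,\psi_j)_{j=1}^4$ of such pairs is isomorphic to an affine space. Each quadruple defines a transformation
\[
(\xi,x_j,y_j)\longmapsto\big(\xi,\ x_j+\lambda_j(\xi),\ y_j+\psi_j(\xi,x_j)\big),
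\]
which preserves \eqref{eq:N}. Composition and inversion of these transformations are given, in each of the four factors, by
\begin{align*}
(\lambda',\psi')\circ(\lambda,\psi)&=\big(\lambda+\lambda',\ \psi(\xi,s)+\psi'(\xi,s+\lambda(\xi))\big),\\
(\lambda,\psi)^{-1}&=\big(-\lambda,\ -\psi(\xi,s-\lambda(\xi))\big).
\end{align*}
Thus $U$ is a connected affine algebraic group. Conjugation by $(g,t)\in K$ sends $(\lambda_j,\psi_j)$ to
\[
\big(t_j\,\lambda_j\circ g^{-1},\ \ t_j^{12}\,\psi_j(g^{-1}\xi,t_j^{-1}s)\circ g^{-1}\big),
\]
which again satisfies \eqref{eq:U}. Put $G=K\ltimes U$. The action of $G$ is faithful, as one sees by looking in turn at the coordinates $\xi$, $x$ and $y$.

For transitivity, use $K$ to move $\xi$ to a given value $\xi^0$, and then the $\lambda_j$ to move $x$ to a given value. It remains to translate each $y_j$ by an arbitrary covector $\alpha$ with $\alpha(\xi^0)=0$. Choose a covector $\alpha_0$ with $\alpha_0(\xi^0)=1$. The pair
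\[
\lambda=0,\qquad\psi(\xi,s)=\alpha_0(\xi)^{10}\big(\alpha_0(\xi)\,\alpha-\alpha(\xi)\,\alpha_0\big)
\]
satisfies \eqref{eq:U}, and $\psi(\xi^0,s)=\alpha$.
\end{proof}

Fix a point $o\in N$, and let $H\subset G$ be its stabilizer. Then $N=G/H$, the model $(G,H)$ is effective, and $H$ and $\Ad(H)$ are algebraic groups.

Let $y^0=(\xi_1,\,\xi_2,\,\xi_3,\,-\xi_1-\xi_2-\xi_3)$, a quadruple of linear forms on $\C^3$. The subset $\{y=y^0\}$ of $N$ is the image of the embedding
\[
\iota:\widehat Z\longrightarrow N,\qquad x\longmapsto\big((x_1^{12},x_2^{12},x_3^{12}),\ x,\ y^0\big).
\]
The one-parameter subgroup $\varepsilon(\tau)=(\tau^{12}I,\,(\tau,\tau,\tau,\tau))$ is central in $K$, and $\iota(\tau x)=\varepsilon(\tau)\iota(x)$. Let $\mathfrak k$ be the Lie algebra of $K$, and let $\dot\varepsilon\in\mathfrak k$ be the generator of $\varepsilon$. Choose a linear complement $\mathfrak m$ of $\C\dot\varepsilon$ in $\mathfrak k$; it has dimension $12$. For $\beta\in\mathfrak g$ and $n\in N$, write $\beta\cdot n\in T_nN$ for the infinitesimal action.

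\begin{lemma}\label{lem:split}
For every $x\in\widehat Z$, the linear map
\[
T_x\widehat Z\oplus\mathfrak m\longrightarrow T_{\iota(x)}N,\qquad(u,\beta)\longmapsto d\iota(u)+\beta\cdot\iota(x),
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Both spaces have dimension $15$. Suppose that $(u,\beta)$ is in the kernel, and write $\beta=(A,\tau_1,\dots,\tau_4)$. The $y$-component of the image is $(12\tau_jy_j^0-y_j^0\circ A)_j$. So the four forms $y_j^0$ are eigenvectors of the transpose of $A$. Any three of them are linearly independent, so $A$ is a scalar, equal to each $12\tau_j$. Hence $\beta\in\C\dot\varepsilon\cap\mathfrak m=0$, and then $u=0$.
\end{proof}

\subsection*{The manifold}

\begin{lemma}\label{lem:hodge}
There is a subspace $V\subset H^2(Z,\Q)$ such that $V\otimes\C=V^{2,0}\oplus\overline{V^{2,0}}$, where $V^{2,0}\subset H^{2,0}(Z)$ has dimension $13$.
\end{lemma}

\begin{proof}
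We use the classical description of the cohomology of Fermat varieties \cite{Shi}. The group $\mu_{12}^4$ acts on $Z$ by scaling the coordinates. Let $k=(k_1,\dots,k_4)$, with $1\leq k_j\leq11$ and $\sum k_j\equiv0\pmod{12}$. The eigenspace $H_k\subset H^2(Z,\C)$ of the corresponding character is a line, of Hodge type $(2,0)$ if $\sum k_j=12$. These lines are defined over $\Q(\mu_{12})$, and the Galois group $(\Z/12)^\times=\{\pm1,\pm5\}$ permutes them by multiplying $k$. In particular $\overline{H_k}=H_{-k}$.

Let $\mathcal I$ consist of $(3,3,3,3)$ and the twelve distinct permutations of $(1,5,3,3)$. Each of these $13$ elements has sum $12$. Multiplication by $5$ modulo $12$ exchanges $1$ and $5$ and fixes $3$, so it preserves $\mathcal I$. Put $V^{2,0}=\bigoplus_{k\in\mathcal I}H_k$. Then $V^{2,0}\oplus\overline{V^{2,0}}$ is Galois invariant, hence defined over $\Q$.
\end{proof}

Let $\widehat X=X\times_Z\widehat Z$ for a holomorphic map $p:X\to Z$. We write $q:\widehat X\to X$ and $\widehat p:\widehat X\to\widehat Z$ for the projections. The map $q$ is a principal $\C^*$-bundle, and we denote its fundamental vector field by $\mathcal E$.

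Simply connected elliptic bundles over K3 surfaces, with a holomorphic connection whose curvature is a nonzero holomorphic two-form, were constructed by Biswas and Dumitrescu \cite[Proposition 4.3]{BD3}, \cite[Theorem 6.1]{BD4}; see also the complex Boothby--Wang fibrations of \cite{Fo}. The next lemma uses the same mechanism, with the hyperplane class added to one of the curvature classes.

\begin{lemma}\label{lem:bundle}
There is a compact complex manifold $X$ of dimension $15$, with a holomorphic submersion $p:X\to Z$ whose fibers are complex tori, such that the following hold.
\begin{enumerate}
\item $X$ is simply connected and $a(X)=2$.
\item There are a holomorphic $\mathfrak m$-valued one-form $\eta$ on $X$, and a $\C^*$-invariant holomorphic one-form $\theta$ on $\widehat X$ with $\theta(\mathcal E)=1$, such that
\[
(d\widehat p,\ q^*\eta):\ \ker\theta\longrightarrow \widehat p^{\,*}T\widehat Z\oplus\mathfrak m
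\]
is injective at every point of $\widehat X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa$ be the Fubini--Study form on $Z$, whose pullback to $\widehat Z$ is $\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\log|x|^2$. Its class $h$ is the hyperplane class. For $v\in V\otimes\C$, let $\sigma_v$ be the unique sum of a holomorphic and an antiholomorphic two-form that represents $v$. Choose a nonzero linear form $\ell:V\to\Q$, extend it $\C$-linearly, and put
\[
\Gamma=\{v+\ell(v)h\ :\ v\in V\}\cap H^2(Z,\Z).
\]
As $h\notin V$, this is a primitive sublattice of rank $26$ in the free abelian group $H^2(Z,\Z)$.

Let $p:X\to Z$ be the fiber product of $26$ smooth circle bundles whose Euler classes form a basis of $\Gamma$. A circle bundle has a connection whose curvature is any prescribed closed real form representing its Euler class. Choosing such connections and taking linear combinations, we obtain invariant complex one-forms $\vartheta_v$ on $X$, depending linearly on $v\in V\otimes\C$, such that
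\begin{equation}\label{eq:dtheta}
\overline{\vartheta_v}=\vartheta_{\bar v},\qquad d\vartheta_v=p^*\big(\sigma_v+\ell(v)\kappa\big).
\end{equation}
On each fiber, $v\mapsto\vartheta_v$ is an isomorphism onto the space of translation invariant complex one-forms.

Define an almost complex structure on $X$ by declaring that the $(1,0)$-forms are spanned by the pullbacks of the $(1,0)$-forms on $Z$ and by the $\vartheta_v$ with $v\in V^{2,0}$. For these $v$, the form $d\vartheta_v$ has no $(0,2)$-part, by \eqref{eq:dtheta}. So the structure is integrable. The map $p$ is holomorphic, and its fibers are complex tori of dimension $13$.

\smallskip
(1) Let $T$ be a fiber. The boundary map from $\pi_2(Z)=H_2(Z,\Z)$ to $\pi_1(T)=\Hom(\Gamma,\Z)$ is, up to sign, evaluation of cohomology classes. It is surjective because $\Gamma$ is primitive. Hence $\pi_1(X)=1$.

In the Leray--Serre spectral sequence of $p$, the differential $d_2$ on $H^2(T,\R)=\bigwedge^2(\Gamma\otimes\R)$ is, up to sign,
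\[
\gamma\wedge\gamma'\longmapsto\gamma\otimes\gamma'-\gamma'\otimes\gamma\ \in\ H^2(Z,\R)\otimes\Gamma .
\]
This map is injective, so the restriction $H^2(X,\R)\to H^2(T,\R)$ is zero. A nonzero effective divisor on a complex torus has nonzero real class. Thus the polar divisor of a meromorphic function on $X$ misses the general fiber of $p$. The function is then constant on the general fiber and descends to $Z$. So $a(X)=2$.

\smallskip
(2) The real form $\ell$ does not vanish on $V^{2,0}$. Choose a basis $v_0,\dots,v_{12}$ of $V^{2,0}$ with $\ell(v_0)=1$ and $\ell(v_i)=0$ for $i\geq1$. For $i\geq1$, the $(1,0)$-form $\vartheta_{v_i}$ has differential of type $(2,0)$, so it is holomorphic. Take a basis $\beta_1,\dots,\beta_{12}$ of $\mathfrak m$, and put $\eta=\sum_{i=1}^{12}\vartheta_{v_i}\otimes\beta_i$.

The $(1,0)$-form $\phi=\partial\log|x|^2$ on $\widehat Z$ is $\C^*$-invariant, takes the value $1$ on the Euler field, and satisfies $d\phi=2\pi\sqrt{-1}\,\kappa$. Put
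\[
\theta=\widehat p^{\,*}\phi-2\pi\sqrt{-1}\ q^*\vartheta_{v_0}.
\]
This is an invariant $(1,0)$-form with $\theta(\mathcal E)=1$. By \eqref{eq:dtheta}, $d\theta$ is the pullback of $-2\pi\sqrt{-1}\,\sigma_{v_0}$, which has type $(2,0)$. So $\theta$ is holomorphic.

Let $u$ be a tangent vector of type $(1,0)$ with $\theta(u)=0$, $d\widehat p(u)=0$ and $q^*\eta(u)=0$. The first two equations give $\vartheta_{v_0}(dq(u))=0$. So $dq(u)$ is tangent to a fiber of $p$ and is killed by all of $\vartheta_{v_0},\dots,\vartheta_{v_{12}}$, which means that $dq(u)=0$. Then $u$ is a multiple of $\mathcal E$, and $\theta(u)=0$ gives $u=0$.
\end{proof}

\subsection*{The Cartan geometry}

We now transfer the flat geometry of $N$ to $X$ by means of $\theta$ and $\eta$. The procedure is in the spirit of Swann's twist construction \cite{Sw}.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Suppose first that $a=2$, and let $X$ be given by Lemma \ref{lem:bundle}. The map $s=\iota\circ\widehat p:\widehat X\to N$ satisfies $s(\tau z)=\varepsilon(\tau)s(z)$. Put
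\[
\widehat P=\{(z,g)\in\widehat X\times G\ :\ g\cdot o=s(z)\}.
\]
This is a holomorphic principal $H$-bundle over $\widehat X$, with $H$ acting on $g$ by right translations. The action $\tau\cdot(z,g)=(\tau z,\varepsilon(\tau)g)$ of $\C^*$ commutes with $H$ and covers the principal action on $\widehat X$. So $P=\widehat P/\C^*$ is a holomorphic principal $H$-bundle over $X$.

Consider the holomorphic $\mathfrak g$-valued one-form
\[
\widehat\omega=g^{-1}dg+\Ad(g^{-1})\big(q^*\eta-\theta\otimes\dot\varepsilon\big)
\]
on $\widehat P$. It is $\C^*$-invariant, because $q^*\eta-\theta\otimes\dot\varepsilon$ is invariant and takes values in $\mathfrak k$, on which $\Ad(\varepsilon(\tau))$ is the identity. On the fundamental field of $\C^*$ it takes the value $\Ad(g^{-1})\dot\varepsilon-\Ad(g^{-1})\dot\varepsilon=0$. Hence it descends to a holomorphic one-form $\omega$ on $P$. Conditions (2) and (3) of Definition \ref{def:cartan} are immediate from the formula.

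We check condition (1). Since $\dim P=15+\dim H=\dim G$, it is enough to prove injectivity. A tangent vector to $P$ is represented by a tangent vector $(u,\dot g)$ to $\widehat P$, at a point $(z,g)$, with $\theta(u)=0$. Differentiating the equation $g\cdot o=s(z)$ gives $(\dot gg^{-1})\cdot s(z)=d\iota(d\widehat p(u))$. If $\omega$ vanishes on this vector, then $\dot gg^{-1}+q^*\eta(u)=0$. Letting this element of $\mathfrak g$ act at $s(z)$, we get
\[
d\iota(d\widehat p(u))+q^*\eta(u)\cdot s(z)=0 .
\]
By Lemma \ref{lem:split}, $d\widehat p(u)=0$ and $q^*\eta(u)=0$. By Lemma \ref{lem:bundle}(2), $u=0$, and then $\dot g=0$. So $(P,\omega)$ is a holomorphic Cartan geometry on $X$ with model $(G,H)$. This proves (1).

The bundle $\bigwedge^2TX$ surjects onto $p^*K_Z^{-1}=p^*\mathcal O_Z(-8)$. This line bundle has no nonzero holomorphic section, because the fibers of $p$ are compact and connected. Hence $TX$ is not generated by global sections, and $X$ is not homogeneous. As $X$ is simply connected, it has no flat holomorphic Cartan geometry either (see Section \ref{sec:cartan}). This proves (2).

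For $a>2$, take $X\times\CP^{a-2}$ with the product of $(P,\omega)$ and the standard flat projective geometry. This manifold is simply connected, has algebraic dimension $a$, and its tangent bundle is not generated by global sections.
\end{proof}

The holomorphic two-forms on $Z$ are what allow the torus fibers to be killed in the fundamental group while the forms $\theta$ and $\eta$ stay holomorphic. Corollary \ref{cor:forms} shows that no such forms are available in algebraic dimension at most one. The manifolds of Theorem \ref{thm:counter} are not K\"ahler, since $\eta$ is not closed, and their model group is not reductive. They leave open the restriction of the conjecture to projective manifolds, and its restriction to affine connections, projective connections and conformal structures in algebraic dimension at least two.

\end{document}
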